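# A short proof of the existence of bubbling nodal solutions for a perturbed Moser–Trudinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grossi, Mancini, Naimen and Pistoia constructed sign-changing solutions of $-\Delta u=\lambda ue^{u^2+|u|^{1+\varepsilon}}$ on planar domains which blow up at one point as $\varepsilon\to0^+$ and have a nonzero weak limit. We give a short, self-contained proof of their theorem. The exact radial solution $B$ satisfies $|x|^2f'(B)\le2$ in the region where $\log f$ is convex. This bound is smaller than the gap between the eigenvalues $1$ and $4$ of the circle, so the equation near the peak is solved by a contraction with explicit constant. One degree computation then finishes the proof.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be a bounded smooth domain and let $\lambda>0$. For $\varepsilon\ge0$ consider

$$
-\Delta u=f_\varepsilon(u)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,\qquad\text{where } f_\varepsilon(t)=\lambda te^{t^2+|t|^{1+\varepsilon}}. \tag{$P_\varepsilon$}
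$$

Weak solutions belong to $C^2(\overline\Omega)$, by the Moser–Trudinger inequality and elliptic regularity. We write $D(x,r)$ for an open disc. For a solution $u_0$ of $(P_0)$, consider the following assumptions.

* **(A1)** The equation $-\Delta\varphi=f_0'(u_0)\varphi$ has no nonzero solution in $H_0^1(\Omega)$.
* **(A2)** $u_0$ has a $C^1$-stable critical point $\xi_0\in\Omega$ with $u_0(\xi_0)>\frac12$. Stability means that $\deg(\nabla u_0,D(\xi_0,\sigma),0)$ is defined and nonzero for arbitrarily small $\sigma>0$.

**Theorem 1** ([6, Theorem 1.1]). *Let $0<\lambda<\lambda_1(\Omega)$, and let $u_0$ be a positive solution of $(P_0)$ satisfying (A1) and (A2). For all small $\varepsilon>0$ there is a sign-changing solution $u_\varepsilon$ of $(P_\varepsilon)$ such that, as $\varepsilon\to0$,*

* *$\max_{\overline{D(\xi_0,r)}}u_\varepsilon\to+\infty$ for every $0<r<\operatorname{dist}(\xi_0,\partial\Omega)$;*
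* *$u_\varepsilon\to-u_0$ weakly in $H^1_0(\Omega)$ and in $C^1_{\rm loc}(\overline\Omega\setminus\{\xi_0\})$.*

### Previous work

Positive solutions of $(P_0)$ exist for $0<\lambda<\lambda_1(\Omega)$ by Adimurthi [1]. In a disc, the blow-up of radial nodal solutions as $\varepsilon\to0$ was analysed by Grossi and Naimen [7] and by Naimen [10]. The latter showed that $u_0(\xi_0)\ge\frac12$ is necessary in the radial case.

Theorem 1 is due to Grossi, Mancini, Naimen and Pistoia [6]. To my knowledge theirs is the only previous proof. It is a Lyapunov–Schmidt reduction around a Liouville bubble, and it requires:

* two correction terms in the ansatz and an implicit system for three parameters;
* error estimates in four regions, in a mixed norm with a Lebesgue exponent tending to $1$, together with elliptic estimates that track this exponent;
* a six-step compactness argument for the linearized operator, based on the nondegeneracy of the Liouville bubble;
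* an expansion of the reduced equations using a Pohozaev identity.

Martinazzi, Thizy and Vétois [8] later constructed clusters of bubbles with a nonzero weak limit for the nonlinearity $h(x)ue^{u^2}$ on symmetric domains, also by Lyapunov–Schmidt reduction.

### What is new

The contribution of this paper is a proof that needs none of the four ingredients above. It consists of an ODE lemma (Section 2), a contraction based on Plancherel's theorem (Section 3), and a degree argument (Section 4). The finite-dimensional conditions need no expansion. They are exactly $v(\xi)=m$ and $\nabla v(\xi)=0$, where $-v$ is the regular part of the solution, $\xi$ is the position of the peak, and $(2m)^{1/\varepsilon}$ is its height.

The proof also gives slightly more than Theorem 1. Assumption (A1) can be weakened to "$u_0$ is an isolated solution with nonzero Leray–Schauder index". The conditions $u_0>0$ and $\lambda<\lambda_1(\Omega)$ are not used.

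Section 5, which is not needed for Theorem 1, shows that our solutions also satisfy the refined statement [6, Theorem 1.3].

Several ideas are borrowed. The study of radial solutions in logarithmic variables through the convexity of $\log f$ goes back to Atkinson and Peletier [2]. An exact radial solution, continued harmonically, is the building block in [8]. Weights $|x|^\nu$ with $1<\nu<2$ were used for the Liouville equation by Baraket and Pacard [3]. Centring a nonlinearity in a spectral gap to obtain a contraction is a classical device; compare [5, 9].

We use no result from these papers. We rely only on standard ODE and linear elliptic theory and on the basic properties of the Leray–Schauder degree [4].

**Conventions.** Fix a compact interval $J\subset(\frac12,\infty)$ with $u_0(\xi_0)$ in its interior. For $m\in J$ put

$$\gamma=(2m)^{1/\varepsilon}.$$

Then $\gamma\to\infty$ as $\varepsilon\to0$, uniformly in $m$. This is where the condition $u_0(\xi_0)>\frac12$ enters. Throughout, $\varepsilon$ is small and $f=f_\varepsilon$. Constants $C$ and the symbols $O$, $o$ are uniform in all parameters as $\varepsilon\to0$.

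## 2. The radial profile

Let $B=B(r)$, $r=|x|$, solve

$$-(rB')'=rf(B),\qquad B(0)=\gamma,\quad B'(0)=0.$$

As long as $B\ge1$ we have $B'\le-f(1)r/2$. So $B$ decreases to the value $1$ at some radius $\rho$. We stop there, put $a=-\rho B'(\rho)>0$, and continue $B$ harmonically:

$$B(r)=1+a\log(\rho/r)\qquad\text{for } r\ge\rho. \tag{1}$$

Then $B\in C^{1,1}(\mathbb R^2)$, and

$$-\Delta B=\mathbf 1_{\{r<\rho\}}f(B),\qquad \int_{\{r<\rho\}}f(B)\,dx=2\pi a. \tag{2}$$

Since $B'(\rho)\neq0$, for fixed $\varepsilon$ the numbers $\rho$, $a$ and the function $B$ (locally uniformly) depend continuously on $m$.

**Lemma 2.** *We have $0<r^2f'(B)\le2$ for $0<r\le\rho$. Moreover,*

$$a=\frac{2+o(1)}{\gamma},\qquad \log\rho=-\frac\gamma2\,\big(1+m+o(1)\big). \tag{3}$$

*Proof.* Let $g(t)=\log f(t)=\log(\lambda t)+t^2+t^{1+\varepsilon}$ and $k=g'(\gamma)$. For $t\ge1$ and $\varepsilon\le\frac12$ we have

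$$g'(t)\ge2t,\qquad 1\le g''(t)\le3.$$

Since $\gamma^\varepsilon=2m$,

$$g(\gamma)=\gamma^2+2m\gamma+o(\gamma),\qquad k=2\gamma+2m+o(1). \tag{4}$$

Use the variable $s=\log r+\frac12g(\gamma)$, and let $S$ be its value at $r=\rho$. For $s\le S$ put

$$y(s)=B(r),\qquad p=-y'>0,\qquad E=p'=r^2f(B)=e^{2s+g(y)-g(\gamma)}.$$

Then $p(S)=a$ and $E\le e^{2s}$. Also $p\sim\frac12e^{2s}$ as $s\to-\infty$.

*Step 1: the pointwise bound.* Put $q=g'(y)p$. Then

$$E'=(2-q)E=2p'-g'(y)\,pp'.$$

The function $g'(y(s))$ decreases from its limit $k$ at $-\infty$. Integrating over $(-\infty,s)$ therefore gives

$$2p-\tfrac12kp^2\le E\le2p-\tfrac12g'(y)p^2. \tag{5}$$

Hence

$$0<r^2f'(B)=g'(y)E\le2q-\tfrac12q^2\le2.$$

This is the first claim. It also shows that $q<4$.

*Step 2: the core.* Let $s_1=6\log\gamma$. From $E\le e^{2s}$ we get $\gamma-y\le\frac14e^{2s}$, so $S>-s_1$ and $y(-s_1)^2\ge\gamma^2-1$. Moreover $(y^2)'=-2yp\ge-q>-4$. Thus $y^2\ge\gamma^2-1-8s_1$ for $s\le\min(s_1,S)$. It follows that $S>s_1$ and

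$$y(s_1)=\gamma-O\Big(\frac{\log\gamma}\gamma\Big),\qquad k_1:=g'(y(s_1))=k-O\Big(\frac{\log\gamma}\gamma\Big). \tag{6}$$

For $s\le s_1$, (5) shows that $(e^{2s}/p)'=e^{2s}(2p-E)/p^2$ lies between $\frac12k_1e^{2s}$ and $\frac12ke^{2s}$. Since $e^{2s}/p\to2$ at $-\infty$, we obtain

$$\frac{k_1}4+2e^{-2s}\le\frac1p\le\frac k4+2e^{-2s}\qquad(s\le s_1). \tag{7}$$

On $[0,s_1]$ this gives $q\ge k_1/(\frac k4+2)\ge3$, so $E'\le-E$. As $E(0)\le1$, we conclude that $E(s_1)\le\gamma^{-6}$.

*Step 3: the tail.* Let $\ell$ be the tangent line to $y$ at $s_1$, and define $s_2$ by $\ell(s_2)=1$. Since $y$ is concave, $y\le\ell$ and $S\le s_2$. By (6) and (7),

$$s_2=s_1+\frac{y(s_1)-1}{p(s_1)}=\frac{(\gamma-1)k}4+O(\log\gamma).$$

So $s_2=O(\gamma^2)$, and (4) gives

$$s_2-\tfrac12g(\gamma)=-\frac\gamma2\,\big(1+m+o(1)\big). \tag{8}$$

On $[s_1,S]$ we have $\log E\le2s+g(\ell(s))-g(\gamma)$. The right side is convex on $[s_1,s_2]$. It is at most $-6\log\gamma$ at $s_1$ by Step 2, and also at $s_2$ by (8). Hence $E\le\gamma^{-6}$ on all of $[s_1,S]$. Integrating twice,

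$$p-p(s_1)=O(\gamma^{-4}),\qquad \ell-y=O(\gamma^{-2})\qquad\text{on }[s_1,S]. \tag{9}$$

The first estimate, with (4), (6) and (7), gives $a=(2+o(1))/\gamma$. The second gives $s_2-S=(\ell(S)-y(S))/p(s_1)=O(\gamma^{-1})$. Since $\log\rho=S-\frac12g(\gamma)$, (8) completes the proof. ∎

By (3), $\rho$ is smaller than any fixed power of $1/\gamma$.

We record one more estimate. The logarithmic derivatives $f'/f=g'$ and $f''/f'=g'+g''/g'$ are $O(\gamma)$ on $[\frac12,\gamma+1]$. So changing the argument by at most $\gamma^{-2}$ changes $f$ and $f'$ by a factor $1+o(1)$. By Lemma 2,

$$0<f(B+\eta)\le2f(B),\qquad 0\le r^2f'(B+\eta)\le\tfrac94\qquad\text{for } r\le\rho,\ |\eta|\le\gamma^{-2}. \tag{10}$$

## 3. The equation near the peak

Let $X=C^{1,1/2}(\overline\Omega)$. The embedding $W^{2,5}(\Omega)\subset X$ is compact. Let $K=(-\Delta)^{-1}$ with zero boundary values. The map $v\mapsto Kf_0(v)$ is compact and $C^1$ on $X$. By (A1), the derivative of $v-Kf_0(v)$ at $u_0$ is invertible. Consequently

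$$u_0\text{ is an isolated zero of }v\mapsto v-Kf_0(v)\text{ with nonzero Leray–Schauder index.} \tag{11}$$

This is the only use of (A1) in the proof of Theorem 1.

Fix $\sigma_0>0$ so small that:

* $u_0$ is the only zero of this map with $\|v-u_0\|_X\le\sigma_0$;
* $\overline{D(\xi_0,2\sigma_0)}\subset\Omega$;
* $u_0(\xi)\in\operatorname{int}J$ whenever $|\xi-\xi_0|\le\sigma_0$.

For $0<\sigma\le\sigma_0$ put

$$\mathcal O_\sigma=\{(v,m,\xi)\in X\times\mathbb R\times\mathbb R^2:\ \|v-u_0\|_X<\sigma,\ m\in\operatorname{int}J,\ |\xi-\xi_0|<\sigma\}.$$

Given $(v,m,\xi)\in\overline{\mathcal O_{\sigma_0}}$, consider the Taylor remainder

$$R(x)=v(\xi+x)-v(\xi)-\nabla v(\xi)\cdot x,\qquad r=|x|\le\sigma_0 .$$

It satisfies $|R|\le Cr^{3/2}$. Let $\nu=\sqrt{3/2}$, and note that $1<\nu<\frac54$.

**Lemma 3.** *For small $\varepsilon$ and every $(v,m,\xi)\in\overline{\mathcal O_{\sigma_0}}$ there is $\psi\in W^{2,5}_{\rm loc}(\mathbb R^2)$ such that*

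$$-\Delta(B+\psi)=\mathbf 1_{\{r<\rho\}}\,f(B+\psi-R),\qquad |\psi|\le C\rho^{1/4}r^\nu\qquad\text{in }\mathbb R^2. \tag{12}$$

*Moreover $|\psi-R|\le\gamma^{-2}$ for $r\le\rho$. For fixed $\varepsilon$, $\psi$ depends continuously on $(v,m,\xi)$ in the topology of locally uniform convergence.*

*Proof.* *Step 1: a constant coefficient operator.* Identify $\mathbb R^2\setminus\{0\}$ with the cylinder $\mathbb R\times S^1$ by $x=e^{t+i\theta}$. In this proof all norms are taken on the cylinder, with measure $dt\,d\theta$. Let

$$L=(\partial_t+\nu)^2+\partial_\theta^2+1 .$$

Its symbol at $(\tau,n)\in\mathbb R\times\mathbb Z$ is

$$(\nu+i\tau-c)(\nu+i\tau+c),\qquad c^2=n^2-1.$$

Bound each factor below by the absolute value of its real part. If $n\ne0$, then $c$ is real, and the symbol has modulus at least $|\nu^2-c^2|=|\frac52-n^2|\ge\frac32$. If $n=0$, then $c=i$, and the modulus is at least $\nu^2=\frac32$. In addition, the real part of the symbol is $\frac52-\tau^2-n^2$, so the modulus is comparable to $1+\tau^2+n^2$.

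By Plancherel's theorem, $L:H^2\to L^2$ is invertible. Using also the embedding $H^2\subset L^\infty$, we get

$$\|L^{-1}h\|_2\le\tfrac23\|h\|_2,\qquad \|L^{-1}h\|_\infty\le C\|h\|_2. \tag{13}$$

*Step 2: the contraction.* Let $\chi(\eta)=\max(-\gamma^{-2},\min(\eta,\gamma^{-2}))$ and

$$N(x,\eta)=\mathbf 1_{\{r<\rho\}}\big[f\big(B+\chi(\eta-R)\big)-f(B)\big].$$

By (10), the difference quotients of $\eta\mapsto r^2N(x,\eta)$ lie in $[0,\frac94]$. With $\psi=r^\nu\phi$, the equation $-\Delta\psi=N(x,\psi)$ on $\mathbb R^2\setminus\{0\}$ becomes

$$L\phi=M(\phi),\qquad M(\phi):=\phi-r^{2-\nu}N(x,r^\nu\phi).$$

Pointwise, the difference quotients of $M$ lie in $[-\frac54,1]$. Since $N(x,R(x))=0$ for $r<\rho$,

$$|M(0)|\le\tfrac94r^{-\nu}|R|\,\mathbf 1_{\{r<\rho\}}\le Cr^{1/4}\mathbf 1_{\{r<\rho\}},\qquad\text{so}\quad\|M(0)\|_2\le C\rho^{1/4}.$$

Thus $L^{-1}M$ is a contraction of $L^2$ with constant $\frac23\cdot\frac54=\frac56$. Its fixed point satisfies $\|\phi\|_2\le4\|M(0)\|_2$. By (13),

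$$\|\phi\|_\infty\le C\|M(\phi)\|_2\le C\rho^{1/4},$$

which is the bound in (12).

For $r\le\rho$ we now have $|\psi-R|\le C\rho\le\gamma^{-2}$, so the truncation $\chi$ is inactive. Both $\psi$ and $N(x,\psi)$ are bounded near the origin. Hence the singularity there is removable and $\psi\in W^{2,5}_{\rm loc}(\mathbb R^2)$. Adding (2) gives the equation in (12).

*Step 3: continuity.* Let $\tilde M$ and $\tilde\phi$ correspond to parameters $(\tilde v,\tilde m,\tilde\xi)$ tending to $(v,m,\xi)$. The same two estimates (13) give

$$\|\tilde\phi-\phi\|_\infty\le C\|\tilde M(\phi)-M(\phi)\|_2.$$

We have $\tilde M(\phi)\to M(\phi)$ almost everywhere, and $|\tilde M(\phi)|\le\frac54|\phi|+Cr^{1/4}\mathbf 1_{\{r<1\}}\in L^2$. So the right side tends to $0$ by dominated convergence. ∎

## 4. Proof of Theorem 1

From now on $B$, $\psi$ and $R$ are translated so as to be centred at $\xi$, and $r=|x-\xi|$. For $(v,m,\xi)\in\overline{\mathcal O_{\sigma_0}}$ put

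$$D=D(\xi,\rho),\qquad b=B+\psi+m .$$

By (3), $1+m+a\log\rho=o(1)$. So (1) and (12) give

$$b=-a\log r+o(1)\qquad\text{uniformly for }\rho\le r\le C.$$

Here $a\to0$ and $a|\log\rho|\le C$, and $b$ is harmonic for $r>\rho$. Therefore, for each fixed $c\in(0,1)$,

$$\|b\|_{L^\infty(\Omega\setminus D)}\le C,\qquad\|b\|_{L^5(\Omega\setminus D)}\to0,\qquad\|b\|_{C^2(\{c\le r\le1/c\})}\to0. \tag{14}$$

**Step 1: reformulation.** Let $T=T_\varepsilon(v,m,\xi)\in W^{2,5}(\Omega)$ solve the linear problem

$$-\Delta T=\mathbf 1_{\Omega\setminus D}\,f_\varepsilon(v-b)\ \text{ in }\Omega,\qquad T=b\ \text{ on }\partial\Omega .$$

Define

$$\Phi_\varepsilon(v,m,\xi)=\big(v-T_\varepsilon(v,m,\xi),\ m-v(\xi),\ \nabla v(\xi)\big).$$

*If $\Phi_\varepsilon(v,m,\xi)=0$, then $u=b-v$ solves $(P_\varepsilon)$.* Indeed, $u\in W^{2,5}(\Omega)$ and $u=0$ on $\partial\Omega$. In $D$ we have $\Delta v=0$ and $v=m+R$. Thus $u=B+\psi-R$ there, and $-\Delta u=f(u)$ by (12). Outside $D$ we have $\Delta b=0$, so $-\Delta u=-f(v-b)=f(u)$, because $f$ is odd.

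**Step 2: existence of a zero.** By Lemma 3, (14), dominated convergence and the $W^{2,5}$ estimate for the Dirichlet problem, $T_\varepsilon$ is a continuous and bounded map from $\overline{\mathcal O_{\sigma_0}}$ to $W^{2,5}(\Omega)$. So $\Phi_\varepsilon$ is a compact perturbation of the identity of $X\times\mathbb R^3$.

We have $|D|\to0$, $f_\varepsilon\to f_0$ locally uniformly, and $f_0$ is locally Lipschitz. Hence (14) gives $\mathbf 1_{\Omega\setminus D}f_\varepsilon(v-b)\to f_0(v)$ in $L^5(\Omega)$, and $b\to0$ in $C^2$ near $\partial\Omega$. It follows that $\Phi_\varepsilon$ converges uniformly on $\overline{\mathcal O_{\sigma_0}}$ to

$$\Phi_0(v,m,\xi)=\big(v-Kf_0(v),\ m-v(\xi),\ \nabla v(\xi)\big).$$

Let $\sigma\le\sigma_0$ be a radius as in (A2). For $0\le t\le1$ consider the homotopy

$$\Big(v-Kf_0(v),\ \ m-(1-t)v(\xi)-tu_0(\xi_0),\ \ (1-t)\nabla v(\xi)+t\nabla u_0(\xi)\Big).$$

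At a zero in $\overline{\mathcal O_\sigma}$, the first component forces $v=u_0$. The second then gives $m\in\operatorname{int}J$. The third gives $\nabla u_0(\xi)=0$, so $|\xi-\xi_0|<\sigma$. Thus there is no zero on $\partial\mathcal O_\sigma$. At $t=1$ the three variables decouple, and the product formula, (11) and (A2) give

$$\deg(\Phi_0,\mathcal O_\sigma,0)=\operatorname{index}(u_0)\cdot1\cdot\deg(\nabla u_0,D(\xi_0,\sigma),0)\ne0 .$$

A compact perturbation of the identity maps closed bounded sets to closed sets, so $\inf_{\partial\mathcal O_\sigma}\|\Phi_0\|>0$. For small $\varepsilon$, therefore, $\Phi_\varepsilon$ has the same degree as $\Phi_0$, and it has a zero in $\mathcal O_\sigma$.

Apply this to a sequence of admissible radii $\sigma_j\downarrow0$. Choose $\varepsilon_j\downarrow0$ such that $\Phi_\varepsilon$ has a zero in $\mathcal O_{\sigma_j}$ whenever $\varepsilon\le\varepsilon_j$, and select such a zero when $\varepsilon_{j+1}<\varepsilon\le\varepsilon_j$. We obtain solutions $u_\varepsilon=b-v$ for all small $\varepsilon$, with

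$$v\to u_0\ \text{ in }X,\qquad\xi\to\xi_0,\qquad m=v(\xi)\to u_0(\xi_0). \tag{15}$$

**Step 3: asymptotics.** We have $u_\varepsilon(\xi)=\gamma\to\infty$, which gives the first assertion of the theorem. By (14) and (15), $u_\varepsilon\to-u_0$ in $C^1_{\rm loc}(\overline\Omega\setminus\{\xi_0\})$. Since $u_0>0$ near $\xi_0$, $u_\varepsilon$ changes sign.

Finally, $u_\varepsilon$ is uniformly bounded on $\Omega\setminus D$, and $|u_\varepsilon-B|\le\gamma^{-2}$ on $D$. By (10), (2) and (3),

$$\int_\Omega|\nabla u_\varepsilon|^2=\int_\Omega u_\varepsilon f(u_\varepsilon)\le C+2(\gamma+1)\int_Df(B)=C+4\pi a(\gamma+1)\le C .$$

Hence $u_\varepsilon\to-u_0$ weakly in $H^1_0(\Omega)$. This proves Theorem 1. ∎

## 5. The refined expansion

In [6], Theorem 1 is deduced from a more precise statement. We now check that statement for our solutions.

Let $G_\xi$ be the Dirichlet Green function of $\Omega$. For a function $h$ on $\overline\Omega$, let $Ph$ be $h$ minus the harmonic function with the same boundary values. Put

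$$U_{d,\xi}(x)=\log\frac{8d^2}{(d^2+|x-\xi|^2)^2},\qquad\|h\|_*=\|\nabla h\|_{L^2(\Omega)}+\|h\|_{L^\infty(\Omega)}.$$

By (A1) and the implicit function theorem in $X$, there are solutions $\bar u_\varepsilon$ of $(P_\varepsilon)$ with $\bar u_\varepsilon\to u_0$ in $X$. Since $f_\varepsilon'(\bar u_\varepsilon)\to f_0'(u_0)$ uniformly, the operators

$$A=-\Delta-f'(\bar u_\varepsilon):\ H^2\cap H^1_0(\Omega)\to L^2(\Omega)$$

have uniformly bounded inverses. Define $w$ and $z$ by

$$Aw=-8\pi f'(\bar u_\varepsilon)G_\xi,\qquad Az=\tfrac12f''(\bar u_\varepsilon)(8\pi G_\xi-w)^2 .$$

The function $f''$ is bounded on bounded sets, uniformly in $\varepsilon$. So $w$ and $z$ are bounded in $H^2(\Omega)$, and hence in the norm $\|\cdot\|_*$.

**Theorem 4** ([6, Theorem 1.3]). *Under the hypotheses of Theorem 1, the solutions can be written as*

$$u_\varepsilon=\alpha PU_{\mu\delta,\xi}-(\bar u_\varepsilon+\alpha w+\alpha^2z)+\varphi,$$

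*where $\alpha,\delta\to0^+$, $\mu\to\sqrt8/e$, $\xi\to\xi_0$, $u_\varepsilon(\xi)\to+\infty$, and $\|\varphi\|_*=O\big(e^{-\log(2u_0(\xi_0))/\varepsilon}\big)$.*

*Proof.* Only the product $d=\mu\delta$ enters the formula. We take

$$\alpha=\frac a4,\qquad d^2=\frac8{kf(\gamma)},\qquad\mu=\frac{\sqrt8}e,\qquad\delta=\frac d\mu .$$

By (15), $(2m)^2\ge2u_0(\xi_0)$ for small $\varepsilon$, so $\gamma^{-2}\le(2u_0(\xi_0))^{-1/\varepsilon}$. It therefore suffices to prove $\|\varphi\|_*=O(\gamma^{-2})$. We treat in turn the three terms of

$$u_\varepsilon=Pu_\varepsilon=P\psi+PB-Pv .$$

*The term $P\psi$.* By (12) and the maximum principle, $\|P\psi\|_\infty\le C\rho^{1/4}$. By (2) and (10), $\|\Delta\psi\|_{L^1}\le Ca$. Hence $\|\nabla P\psi\|_2^2\le\|P\psi\|_\infty\|\Delta\psi\|_{L^1}\le C\rho^{1/4}$, and $\|P\psi\|_*=O(\gamma^{-2})$.

*The term $PB$.* Use the notation of Lemma 2, with $p=a$ for $s\ge S$. Let $Z=B-\alpha U_{d,\xi}$. Then

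$$\partial_sZ=a\Theta-p,\qquad\Theta=\frac{r^2}{d^2+r^2}=\frac1{1+8e^{-2s}/k}.$$

By (7), $4\Theta/k\le p\le4\Theta/k_1$ for $s\le s_1$. By (6), (7) and (9), the numbers $4/k$, $4/k_1$ and $a$ differ by $O(\gamma^{-3}\log\gamma)$. Using (9) again for $s\ge s_1$, we get

$$
|\partial_sZ|\le
\begin{cases}
C\gamma^{-3}(\log\gamma)\,\Theta,& s\le s_1,\\[2pt]
C\gamma^{-4}\mathbf 1_{\{s\le S\}}+e^{-2s},& s\ge s_1.
\end{cases}
$$

Now $\int_{-\infty}^{s_1}\Theta\,ds=O(\log\gamma)$ and $S=O(\gamma^2)$. So $\partial_sZ$ is $O(\gamma^{-2})$ in $L^1(\mathbb R)$ and in $L^\infty(\mathbb R)$, and hence in $L^2(\mathbb R)$. By the maximum principle and Dirichlet's principle,

$$\|PB-\alpha PU_{d,\xi}\|_*\le\operatorname{osc}Z+\|\nabla Z\|_{L^2(\mathbb R^2)}\le\|\partial_sZ\|_{L^1(\mathbb R)}+\sqrt{2\pi}\,\|\partial_sZ\|_{L^2(\mathbb R)}=O(\gamma^{-2}).$$

*The term $Pv$.* Put $h=Pv-\bar u_\varepsilon$. By (15) and the maximum principle, $\|h\|_\infty\to0$. The equation for $v$ gives

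$$Ah=\mathbf 1_{\Omega\setminus D}\,f(-u_\varepsilon)-f(\bar u_\varepsilon)-f'(\bar u_\varepsilon)h .$$

By (1), $PB=2\pi aG_\xi=8\pi\alpha G_\xi$ on $\Omega\setminus D$. On this set $u_\varepsilon$ is uniformly bounded and

$$-u_\varepsilon=\bar u_\varepsilon+h-8\pi\alpha G_\xi-P\psi.$$

Taylor's formula therefore gives

$$|A(h-\alpha w)|\le C\big(h^2+\alpha^2G_\xi^2+|P\psi|\big)\qquad\text{on }\Omega\setminus D.$$

On $D$ we simply have $|A(h-\alpha w)|\le C(1+G_\xi)$, and this bound has $L^2(D)$ norm $O(\rho|\log\rho|)$. Thus

$$\|h-\alpha w\|_*\le C\|A(h-\alpha w)\|_{L^2(\Omega)}\le C\big(\|h\|_\infty^2+\gamma^{-2}\big).$$

Since $\|h\|_\infty\to0$ and $\alpha=O(\gamma^{-1})$, this gives first $\|h\|_\infty=O(\gamma^{-1})$ and then $\|h-\alpha w\|_*=O(\gamma^{-2})$.

Altogether, $\varphi=P\psi+PZ-(h-\alpha w)+\alpha^2z$ satisfies $\|\varphi\|_*=O(\gamma^{-2})$. ∎

**Remark.** In the statement of Theorem 4, the value of $\mu$ is only a normalization. Inside the proof in [6], $\delta$ and $\mu$ are separated by an auxiliary system, and a remainder $O(\alpha^3)$ is obtained for that choice of parameters. These intermediate facts are not part of either theorem, and we neither use nor reprove them.
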